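\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fvol}{Fvol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}

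\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title{On Lower Bounds for the Limit $F$-signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Zhuang predicts that the limit $F$-signature of an $n$-dimensional complex KLT singularity is at least its volume density $\Theta=\nvol/n^n$. The best general lower bound so far, due to Trung and Truong, is $\Theta/n!$. We replace $n!$ by $\min\{(n-1)!,(8n/\log n)^n\}$, which is a superexponential gain, and we give the optimal upper bound. We also prove a lower bound that involves only $\Theta$ and the multiplicity, and not the dimension. For complete intersection singularities this gives a quasi-polynomial form of the conjecture: the limit $F$-signature is at least $\exp(-C\log^2(2/\Theta))$ for an absolute constant $C$.
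\end{abstract}

\maketitle

\section{Introduction}

The \emph{$F$-signature} $s(R)$ of a local ring of characteristic $p$ is the asymptotic proportion of free summands in the Frobenius push-forwards of $R$. It is positive precisely for strongly $F$-regular rings. In particular, it is positive for the reductions modulo $p\gg0$ of a complex Kawamata log terminal (KLT) singularity $x\in(X,\Delta)$. We write $s_-(x,X,\Delta)$ and $s_+(x,X,\Delta)$ for the lower and upper limits of the $F$-signatures of these reductions (Definition~\ref{def:limit}).

Carvajal-Rojas, Schwede and Tucker asked whether $s_-$ is always positive \cite[Question 5.9]{CRST}. Takagi and Yamaguchi proved this for pure subrings of regular rings \cite{TY}. Liu and Pande proved it for non-weakly exceptional threefold singularities and for cones over smooth hypersurfaces of very low degree \cite{LP}. The general case was then settled by Ajit and Apsley \cite{AA} and by Luo and Polstra \cite{LuP}.

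The remaining problem is the size of $s_-$. Liu and Pande asked for a lower bound proportional to the normalized volume \cite[Question 7.2]{LP}. For a singularity of dimension $n$, put
\[
\Theta=\Theta(x,X,\Delta):=\nvol(x,X,\Delta)/n^n .
\]
The expected optimal answer is the following.

\begin{conj}[{Zhuang \cite[Conjecture 6.15]{Zhu}}]\label{conj}
Every complex KLT singularity satisfies $s_-(x,X,\Delta)\geq\Theta$.
\end{conj}

Trung and Truong showed that the $F$-volumes of the reductions converge to the normalized volume. Combining this with the comparison between $F$-volume and $F$-signature from \cite[Theorem 6.18]{LLX}, they obtained \cite[Corollary B]{TT}
\begin{equation}\label{eq:TT}
\frac{\Theta}{n!}\leq s_-(x,X,\Delta)\leq s_+(x,X,\Delta)\leq\frac{\nvol(x,X,\Delta)}{n!}.
\end{equation}
Our first theorem improves both sides in every dimension $n\geq2$. Logarithms are natural, and we set
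\[
\gamma_n:=\min\Big\{(n-1)!,\ \Big(\frac{8n}{\log n}\Big)^n\Big\}.
\]

\begin{thm}\label{thmA}
Let $x\in(X,\Delta)$ be a complex KLT singularity of dimension $n\geq2$. Then
\[
\frac{\Theta}{\gamma_n}\leq s_-(x,X,\Delta)\leq s_+(x,X,\Delta)\leq\frac{\nvol(x,X,\Delta)}{2^{n-1}\,n!}.
\]
The upper bound is attained in every dimension.
\end{thm}

We have $n!/\gamma_n\geq\max\{n,(\log n/22)^n\}$, so the gain in the lower bound eventually exceeds every exponential function of $n$. The constant $8$ is not optimized, and the second term of $\gamma_n$ is the smaller one only for very large $n$. The upper bound extends an inequality of Pande for cones \cite{Pan}. For $n=2$ the two bounds coincide. Special cases of this equality are in \cite{BCPT}, and Liu and Pande have announced a comparison in dimension two (see \cite[Section 1]{TT}).

\subsection{Bounds independent of the dimension}
Conjecture~\ref{conj} does not involve the dimension, whereas for fixed $\Theta$ the lower bounds above tend to zero as $n$ grows. Our second theorem removes this decay when the multiplicity is bounded.

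\begin{thm}\label{thmB}
Let $x\in(X,\Delta)$ be a complex KLT singularity of dimension at least two, and let $\mu$ be the multiplicity of $X$ at $x$. For every integer $m\geq2$ with $m\geq1+\log(\mu/\Theta)$, we have
\[
s_-(x,X,\Delta)\geq\exp(-2m^2).
\]
\end{thm}

For complete intersections the multiplicity is itself controlled by $\Theta$. We obtain a quasi-polynomial form of Conjecture~\ref{conj}, which applies in particular to all KLT hypersurface singularities.

\begin{cor}\label{corC}
In Theorem~\ref{thmB}, suppose that $X$ is a local complete intersection at $x$. Then, whatever the dimension and the codimension,
\[
s_-(x,X,\Delta)\geq\exp\big(-1400\log^2(2/\Theta)\big).
\]
\end{cor}

These results do not settle Conjecture~\ref{conj}. The factor $\gamma_n$ is still superexponential, and we do not know how to remove the multiplicity from Theorem~\ref{thmB} in general.

\subsection{An inequality for ideals}
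The lower bound in Theorem~\ref{thmA} comes from a statement about arbitrary ideals in a fixed characteristic. Below, $c^I(\fa)$ is the $F$-threshold of $\fa$ with respect to $I$, and $e$ and $\ehk$ are the Hilbert--Samuel and Hilbert--Kunz multiplicities.

\begin{thm}\label{thmD}
Let $(T,\fm)$ be the local ring at a closed point of a reduced Cohen--Macaulay scheme of finite type over an algebraically closed field of characteristic $p$. Suppose that $p>n=\dim T\geq2$. For every $\fm$-primary ideal $I$,
\[
\inf_{\sqrt{\fa}=\fm}\ c^I(\fa)^n\,e(\fa)\ \leq\ \gamma_n\,n^n\,\ehk(I).
\]
\end{thm}

\subsection{Proof strategies}
The factor $n!$ in \eqref{eq:TT} arises by taking $\fa$ to be a minimal reduction $J$ of $I$, and using $c^I(J)\leq n$ and $e(J)\leq n!\,\ehk(I)$. We instead multiply $T/I^{[q]}$ by only about $3rq$ elements of $J$, where $r$ has order $n/\log n$. What survives is covered by at most $10^nq^r$ cyclic submodules, each killed by $r$ parameters. These submodules live in dimension $n-r$, where the factorial is much smaller, and the saving outweighs the factor $10^n$. Induction on the dimension gives the second term of $\gamma_n$ (Section~\ref{sec:induction}). The first term comes from a deformation argument (Section~\ref{sec:volume}).

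For Theorem~\ref{thmB} we cut the singularity down to dimension $m$ by general hyperplanes. As in \cite{AA,LuP}, we control the result through the ramification of a Noether normalization. The point is that a multiple of the ramification divisor, independent of $n$, can be added to the boundary and kept through all $n-m$ cuts (Section~\ref{sec:free}).

\section{Preliminaries}

\subsection{Normalized volume}
A KLT singularity $x\in(X,\Delta)$ consists of a closed point on a normal complex variety and an effective $\Q$-divisor $\Delta$, such that $K_X+\Delta$ is $\Q$-Cartier and the pair is KLT near $x$. By \cite{Li} and \cite[Theorem 27]{Liu}, its normalized volume is
\begin{equation}\label{eq:nvol}
\nvol(x,X,\Delta)=\inf_v A_{X,\Delta}(v)^n\vol(v)=\inf_{\fa}\lct(X,\Delta;\fa)^n\,e(\fa).
\end{equation}
Here $v$ ranges over divisorial valuations centered at $x$, and $\fa$ over $\fm_x$-primary ideals. When $\Delta=0$, the normalized volume is at most $n^n$ \cite{LX}, and it equals $n^n$ at a smooth point \cite{dFEM}.

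\subsection{$F$-signature and $F$-volume}\label{ss:F}
Let $k$ be an algebraically closed field of characteristic $p$. The letters $q$ and $Q$ denote powers of $p$. Let $(R,\fm)$ be the local ring at a closed point of a normal $n$-dimensional variety over $k$. Let $(R,\Delta)$ be a strongly $F$-regular pair such that $K_R+\Delta$ is $\Q$-Cartier of index prime to $p$. In particular, $R$ is Cohen--Macaulay.

Call $q=p^i>1$ \emph{admissible} if $(q-1)(K_R+\Delta)$ is Cartier. For such $q$, the $F^i_*R$-module $\Hom_R(F^i_*R((q-1)\Delta),R)$ is generated by one map $\Phi_q$, and $\Phi_q\circ\Phi_Q$ is a generator at level $qQ$ \cite{Sch}. The splitting ideals
\[
I_q^\Delta=\{f\in R:\Phi_q(fR)\subseteq\fm\}
\]
therefore satisfy $\fm^{[q]}\subseteq I^\Delta_q$ and $(I^\Delta_q)^{[Q]}\subseteq I^\Delta_{qQ}$. The $F$-signature \cite{BST}, the $F$-pure threshold and the $F$-volume \cite{LLX} are
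\begin{gather*}
s(R,\Delta)=\lim_q\frac{\ell(R/I^\Delta_q)}{q^n},\qquad
\fpt(\fa)=\sup\Big\{\frac{j}{q-1}:\fa^j\not\subseteq I^\Delta_q\Big\},\\
\Fvol(R,\Delta)=\inf_{\sqrt\fa=\fm}\fpt(\fa)^n\,e(\fa),
\end{gather*}
with $q$ admissible. Iterating a splitting shows that each ratio $j/(q-1)$ in the supremum also occurs at arbitrarily large admissible levels. See \cite[Section 2.1]{TT} for this description of $\fpt$.

\subsection{Reduction modulo $p$}
Spread out a KLT singularity $x\in(X,\Delta)$ over a finitely generated $\Z$-algebra $\Lambda\subset\C$. For a closed point $b\in\Spec\Lambda$, let $(R_b,\Delta_b)$ be the local pair on the geometric fiber. Over a dense open set these pairs are as in Section~\ref{ss:F}.

\begin{defi}\label{def:limit}
Let $U$ range over the sufficiently small dense open subsets of $\Spec\Lambda$, and $b$ over closed points. We set
\[
s_-(x,X,\Delta)=\sup_U\inf_{b\in U}s(R_b,\Delta_b),\qquad
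s_+(x,X,\Delta)=\inf_U\sup_{b\in U}s(R_b,\Delta_b).
\]
\end{defi}

By Chevalley's theorem, these numbers do not change when $\Lambda$ is enlarged. For a singularity defined over $\Q$ they are the usual lower and upper limits as $p\to\infty$. We use the following consequence of \cite[Theorem A]{TT}.

\begin{thm}[Trung--Truong]\label{thm:TT}
For every $\varepsilon>0$ there is a dense open set $U\subseteq\Spec\Lambda$ such that $|\Fvol(R_b,\Delta_b)-\nvol(x,X,\Delta)|<\varepsilon$ for all closed points $b\in U$.
\end{thm}

\subsection{Multiplicities}
By a \emph{germ} over $k$ we mean a local ring $(T,\fm)$, of dimension $n\geq1$, at a closed point of a reduced Cohen--Macaulay scheme of finite type over $k$. Multiplicities of the unit ideal are taken to be zero.

For each germ there is a constant $C$ such that
\begin{equation}\label{eq:lech}
\frac{e(I)}{n!}\leq\ehk(I)\leq\ell(T/I)+CN^{n-1}\qquad\text{whenever }\fm^N\subseteq I,\ N\geq1.
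\end{equation}
The first inequality follows from $I^{[q]}\subseteq I^q$. The second is Tucker's uniform estimate for reduced rings \cite[Section 3]{Tuc}. We also use the Minkowski inequality \cite[Section 17.7]{HS}
\begin{equation}\label{eq:mink}
e(\fa\fb)^{1/n}\leq e(\fa)^{1/n}+e(\fb)^{1/n}.
\end{equation}
Finally, if an ideal $\fa$ has $d$ generators and $j\geq1$, the pigeonhole principle gives
\begin{equation}\label{eq:pigeon}
\fa^{(j+d-1)q}\subseteq(\fa^j)^{[q]}.
\end{equation}

\section{The threshold volume of an ideal}\label{sec:volume}

In this section and the next, $(T,\fm)$ is a germ of dimension $n$ over $k$.

\subsection{Definition and first properties}
Let $I\subseteq T$ have finite colength, and let $\fa$ be $\fm$-primary. The $F$-threshold $c^I(\fa)$ is the infimum of the numbers $t>0$ such that $\fa^{\lceil tq\rceil}\subseteq I^{[q]}$ for all $q\gg0$; see \cite{HMTW}.

\begin{defi}
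The \emph{threshold volume} of $I$ is
\[
W(I)=\inf_{\sqrt\fa=\fm}c^I(\fa)^n\,e(\fa).
\]
We let $\Gamma_n$ be the least number such that $W(I)\leq\Gamma_n\,n^n\ehk(I)$ for all germs of dimension $n$ over $k$ and all $I$.
\end{defi}

Directly from the definition, $W(T)=0$, $W(I^{[q]})=q^nW(I)$, and $W(I)\leq W(I')$ if $I'\subseteq I$. For a parameter ideal $J$, \eqref{eq:pigeon} gives
\begin{equation}\label{eq:powers}
W(J^j)\leq(j+n-1)^n\,e(J).
\end{equation}
Taking $j=1$ and $J$ a minimal reduction of $I$, we find $\Gamma_n\leq n!$. Theorem~\ref{thmD} asserts that $\Gamma_n\leq\gamma_n$ when $p>n\geq2$.

\begin{lem}\label{lem:field}
Let $K\supseteq k$ be an algebraically closed field, and let $T_K$ be the germ obtained by base change. Then $W(I)\leq W(IT_K)$.
\end{lem}

\begin{proof}
Passing to a minimal reduction preserves the multiplicity and does not increase the threshold. So $W(IT_K)$ can be computed with parameter ideals.

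Suppose that $(h)=(h_1,\dots,h_n)\subseteq T_K$ is a parameter ideal of colength $E$, and that $(h)^j\subseteq I^{[q]}T_K$. Choose $L\geq1$ with $\fm^LT_K\subseteq(h)\cap I^{[q]}T_K$. Consider the following conditions on an $n$-tuple $h'$ in $\fm/\fm^{L+1}$: the ideal $(h')$ of $T/\fm^{L+1}$ contains $\fm^L$, has colength $E$, and satisfies $(h')^j\subseteq I^{[q]}$. They define a constructible set over $k$ which has a $K$-point, and hence has a $k$-point.

By Nakayama's lemma, this point lifts to a parameter ideal $J\subseteq T$ with $e(J)=E$ and $J^j\subseteq I^{[q]}$. By \eqref{eq:powers}, $W(I)\leq((j+n)/q)^nE$. Now let $q\to\infty$ with $j/q\to c^{IT_K}((h))$.
\end{proof}

Base change does not affect $\ehk$. To prove Theorem~\ref{thmD} we may therefore assume that $k$ is uncountable, and we do so until the end of Section~\ref{sec:induction}.

A \emph{filtration} is a decreasing sequence $\fa_\bullet=(\fa_j)_{j\geq1}$ of $\fm$-primary ideals with $\fa_i\fa_j\subseteq\fa_{i+j}$. Put $e(\fa_\bullet)=\limsup_j n!\,\ell(T/\fa_j)/j^n$.

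\begin{lem}\label{lem:filtration}
Let $I$ and $\fc$ have finite colength. If a filtration $\fa_\bullet$ satisfies $\fa_q\,\fc^{[q]}\subseteq I^{[q]}$ for all $q\gg0$, then
\[
W(I)^{1/n}\leq W(\fc)^{1/n}+e(\fa_\bullet)^{1/n}.
\]
\end{lem}

\begin{proof}
Take an $\fm$-primary ideal $\fb$ and $t>c^{\fc}(\fb)$. Fix $j$ and put $\fd=\fa_j\fb^{\lceil tj\rceil}$. For $q\gg0$ we have
\[
\fd^{\lceil q/j\rceil}\subseteq\fa_q\,\fb^{\lceil tq\rceil}\subseteq I^{[q]},
\]
so $c^I(\fd)\leq1/j$. By \eqref{eq:mink},
\[
W(I)^{1/n}\leq\frac{\lceil tj\rceil}{j}\,e(\fb)^{1/n}+\frac{e(\fa_j)^{1/n}}{j}.
\]
Since $\fa_1^j\subseteq\fa_j$, \eqref{eq:lech} gives $e(\fa_j)\leq n!\,\ell(T/\fa_j)+O(j^{n-1})$. Let $j\to\infty$, and then take the infimum over $\fb$ and $t$.
\end{proof}

\begin{cor}\label{cor:cover}
If $I$ and $\fc$ have finite colength and $\fc\subseteq I+(F_1,\dots,F_N)$, then
\[
W(I)^{1/n}\leq W(\fc)^{1/n}+\Big(\sum_{i=1}^NW(I:F_i)\Big)^{1/n}.
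\]
\end{cor}

\begin{proof}
Take $\fm$-primary ideals $\fb_i$ and numbers $t_i>c^{I:F_i}(\fb_i)$. The filtration $\fa_j=\bigcap_i\fb_i^{\lceil t_ij\rceil}$ satisfies $\fa_qF_i^q\subseteq I^{[q]}$ for all $i$ and all $q\gg0$. Colength is subadditive under intersection, so $e(\fa_\bullet)\leq\sum_it_i^ne(\fb_i)$. Apply Lemma~\ref{lem:filtration}.
\end{proof}

To lower the dimension we need quotients of $T$ that are again reduced.

\begin{lem}\label{lem:generic}
Every $\fm$-primary ideal $I$ has a reduction $J=(g_1,\dots,g_n)$ with the following property. Regard $T$ as an algebra over $S=k[x_1,\dots,x_n]$ by $x_i\mapsto g_i$. There is $0\neq\delta\in S$ such that $T/\fp T$ is a germ of dimension $n-r$ whenever $\fp\subseteq S$ is generated by $r<n$ independent linear forms and $\delta\notin\fp$.
\end{lem}

\begin{proof}
Choose a nonzerodivisor $h\in I$ and generators $y_j$ of $\fm$. The differentials $d(h^py_j)=h^pdy_j$ span $\Omega_{T/k}$ at every minimal prime, where this module has rank $n$. Let the $g_i$ be general linear combinations of a generating set of $I$ that contains the $h^py_j$. Then $J$ is a reduction of $I$, and $\Omega_{T/S}$ is killed by a nonzerodivisor. That element is algebraic over $S$, so it divides some nonzero $\delta\in S$.

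The $g_i$ form a regular sequence, so $T$ is flat over $S$. Hence $T/\fp T$ is Cohen--Macaulay of dimension $n-r$ and embeds in its generic fiber over $S/\fp$. If $\delta\notin\fp$, this fiber is unramified over a field, and thus reduced.
\end{proof}

\subsection{Basic double links}
The next argument uses the basic double link of liaison theory, in the form of a deformation that splits off a complete intersection.

\begin{prop}\label{prop:link}
For $n\geq2$ we have $\Gamma_n\leq(n-1)!$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:generic} there is $f\in\fm$ such that $\bar T=T/fT$ is a germ of dimension $n-1$. We claim that for every $\fm$-primary ideal $I$,
\begin{equation}\label{eq:link}
W(I)\leq W(I:f)+n^n\,e(I\bar T).
\end{equation}

Choose $g_2,\dots,g_n\in I$ generating a reduction of $I\bar T$. Put $\cT=T[z]_{(\fm,z)}$ and $\fq=(f-z,g_2,\dots,g_n)\subseteq\cT$. Given an $\fm$-primary ideal $\fb$ and $t>c^{I:f}(\fb)$, set
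\[
\mathfrak B_j=\fb^{\lceil tj\rceil}\cT\cap\fq^{nj},
\]
and let $\fa_j$ be the image of $\mathfrak B_j$ in $T=\cT/z\cT$.

The modules $\cT/\fb^{\lceil tj\rceil}\cT$ and $\cT/\fq^{nj}$ are Cohen--Macaulay of dimension one, with $z$ as a parameter. The module $\cT/\mathfrak B_j$ embeds in their direct sum. Comparing multiplicities with respect to $z$ gives
\[
\ell(T/\fa_j)\leq\ell\big(T/\fb^{\lceil tj\rceil}\big)+\ell\big(T/(f,g_2,\dots,g_n)^{nj}\big).
\]
Thus $\fa_\bullet$ is a filtration with $e(\fa_\bullet)\leq t^ne(\fb)+n^ne(I\bar T)$.

Let $q\gg0$ and $\beta\in\mathfrak B_q$. Then $\beta\in(I:f)^{[q]}\cT$. Since $\fq^{nq}\subseteq\fq^{[q]}$, we can write $\beta=(f-z)^qy+\sum_ig_i^qy_i$. It follows that $(f-z)^qy\in(I:f)^{[q]}\cT$. The element $f-z$ is a nonzerodivisor modulo this ideal, so $y\in(I:f)^{[q]}\cT$. Setting $z=0$ shows that $\fa_q\subseteq I^{[q]}$. Lemma~\ref{lem:filtration} with $\fc=T$ now proves \eqref{eq:link}.

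Choose $N$ with $f^N\in I$. Apply \eqref{eq:link} to the ideals $L_j=I^{[q]}:f^j$ for $0\leq j<Nq$, and use \eqref{eq:lech} on $\bar T$. Since $\sum_j\ell(\bar T/L_j\bar T)=\ell(T/I^{[q]})$, we get
\[
q^nW(I)\leq n^n\sum_je(L_j\bar T)\leq n^n(n-1)!\,\ell(T/I^{[q]})+O(q^{n-1}).
\]
Divide by $q^n$ and let $q\to\infty$.
\end{proof}

\section{Inductive step}\label{sec:induction}

The superexponential gain comes from the following recursion.

\begin{thm}\label{thm:recursion}
If $p>n>r\geq1$, then
\[
\Gamma_n^{1/n}\leq\frac{3r+1}{n}\,(n!)^{1/n}+10\,\Gamma_{n-r}^{1/n}.
\]
\end{thm}

The proof has three steps. We cover a power of a parameter ideal by products of pencils, estimate the contribution of a general member of each product, and add up the contributions.

\medskip
\noindent\textbf{Step 1: Covering by pencils.}
Let $S=k[x_1,\dots,x_n]$ and $\fn=(x_1,\dots,x_n)$.

\begin{lem}\label{lem:covering}
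Suppose that $p>n>r\geq1$. There is a set $\Sigma$ of at most $10^n$ tuples $\sigma=(v_1,w_1,\dots,v_r,w_r)$ of linear forms, each with $v_1,\dots,v_r$ independent, such that
\[
\fn^{(3r+1)q}\subseteq\fn^{[q]}+\sum_{\sigma\in\Sigma}\ \prod_{i=1}^r(v_i,w_i)^{q-1}\qquad\text{for all }q\geq p.
\]
\end{lem}

\begin{proof}
Note that $p$ is odd, and put $a=(p+1)/2$. For a nonempty interval $B\subseteq\{1,\dots,n\}$ with least element $i$, let $\fn_B=(x_j:j\in B)$ and
\[
G_B=\Big\{x_i+\sum_{j\in B,\ j>i}\epsilon_jx_j\ :\ \epsilon_j\in\{0,1,-1\}\Big\}.
\]
We first show that
\begin{equation}\label{eq:grid}
\fn_B^{p-1}\subseteq(v^a:v\in G_B).
\end{equation}
This is clear if $|B|=1$. Otherwise we use apolarity, as in \cite{EI}. Let the $x_j$, $j\in B$, act by differentiation on polynomials in dual variables $y_j$. The resulting pairing is perfect in degrees less than $p$. If \eqref{eq:grid} fails, some nonzero form $P(y)$ of degree $p-1$ is orthogonal to all multiples of the $v^a$ of that degree. So all derivatives of $P$ of order $p-1-a$ vanish at the coefficient vector of each $v\in G_B$. By Euler's formula the derivatives of lower order vanish there too.

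Setting $y_i=1$, we get a nonzero polynomial of degree at most $p-1$. It has multiplicity at least $p-a=(p-1)/2$ at every point of $\{0,1,-1\}^{|B|-1}$. The Schwartz--Zippel lemma with multiplicities \cite{DKSS} says that the multiplicities of a nonzero polynomial of degree $D$ on a grid $E^d$ sum to at most $D|E|^{d-1}$. Hence $3(p-1)/2\leq p-1$, which is absurd. This proves \eqref{eq:grid}. Squaring it gives
\begin{equation}\label{eq:pencils}
\fn_B^{2(p-1)}\subseteq\sum_{v,w\in G_B}(v,w)^p.
\end{equation}

Let $\Sigma$ consist of the tuples obtained by cutting $\{1,\dots,n\}$ into nonempty consecutive intervals $B_1,\dots,B_r$ and choosing $v_i,w_i\in G_{B_i}$. The $v_i$ involve disjoint sets of variables, so they are independent. Moreover $|\Sigma|\leq\binom{n-1}{r-1}9^{n-r}\leq10^n$.

Consider a monomial of degree $3rp$ outside $\fn^{[p]}$. Its exponents are at most $p-1$. Reading the variables in order, close an interval as soon as its total exponent reaches $2(p-1)$. Each such interval has total exponent less than $3(p-1)$. After $r-1$ intervals, the remaining variables therefore have total exponent at least $2(p-1)$, and they form the last interval. By \eqref{eq:pencils},
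\[
\fn^{3rp}\subseteq\fn^{[p]}+\sum_{\sigma\in\Sigma}\prod_{i=1}^r(v_i,w_i)^p.
\]
For $q=pQ$, \eqref{eq:pigeon} and $n<p$ give $\fn^{(3r+1)q}\subseteq(\fn^{3rp})^{[Q]}$. The lemma follows by taking the $Q$-th Frobenius power of the displayed inclusion.
\end{proof}

\noindent\textbf{Step 2: Restriction to a complete intersection.}

\begin{lem}\label{lem:restriction}
Let $I$ be $\fm$-primary. Suppose that $u_1,\dots,u_r\in I$ and that $\bar T=T/(u_1,\dots,u_r)$ is a germ of dimension $m=n-r\geq1$. Put $F=u_1\cdots u_r$. Then
\[
\limsup_{q\to\infty}\frac{W(I^{[q]}:F^{q-1})}{q^m}\leq\Gamma_m\,n^n\ehk(I).
\]
\end{lem}

\begin{proof}
Write $L_q=I^{[q]}:F^{q-1}$. This ideal contains $I^{[q]}$ and the $u_i$, and $L_q^{[Q]}\subseteq L_{qQ}$.

The ring $A=T/I^{[q]}$ is a module over $B=k[z_1,\dots,z_r]/(z_1^q,\dots,z_r^q)$, with $z_i$ acting as $u_i$. Choose $a_1,\dots,a_d\in A$ such that the $F^{q-1}a_j$ form a $k$-basis of $F^{q-1}A\cong T/L_q$. The resulting map $B^d\to A$ is injective on the socle, so it is injective. Thus
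\[
q^r\,\ell(T/L_q)\leq\ell(T/I^{[q]}).
\]
Applying \eqref{eq:lech} on $\bar T$, we get $\ehk(L_q\bar T)\leq q^m(\ehk(I)+o(1))$.

Fix $\varepsilon>0$ and apply the definition of $\Gamma_m$ to $L_{q_0}\bar T$ for one large $q_0$. This gives a parameter ideal $\bar\fb=(h_1,\dots,h_m)\bar T$ and a number $t>0$ such that
\begin{equation}\label{eq:lower}
tq_0>c^{L_{q_0}\bar T}(\bar\fb)
\qquad\text{and}\qquad
t^me(\bar\fb)\leq m^m\big(\Gamma_m\ehk(I)+\varepsilon\big).
\end{equation}
Let $q\gg q_0$ and $j=\lceil tq\rceil$. Then $\bar\fb^j\subseteq(L_{q_0}\bar T)^{[q/q_0]}\subseteq L_q\bar T$. Since $L_q$ contains the $u_i$, we have $(u)+(h)^j\subseteq L_q$. Consider the parameter ideal
\[
\fa=(u_1^m,\dots,u_r^m,\ h_1^{j+m},\dots,h_m^{j+m})\subseteq T.
\]
As $T$ is Cohen--Macaulay, $e(\fa)=m^r(j+m)^me(\bar\fb)$.

A product of at least $nQ/m$ generators of $\fa$ has at least $rQ/m$ factors of the first kind or at least $Q$ factors of the second kind. So it lies in $(u)^{rQ}$ or in $(h)^{(j+m)Q}$. By \eqref{eq:pigeon}, both ideals are contained in $L_q^{[Q]}$. Therefore $c^{L_q}(\fa)\leq n/m$, and
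\[
W(L_q)\leq\frac{n^n}{m^m}\,(j+m)^m\,e(\bar\fb).
\]
Divide by $q^m$ and use \eqref{eq:lower}. Then let $q\to\infty$ and $\varepsilon\to0$.
\end{proof}

\noindent\textbf{Step 3: Summation.}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
Given an $\fm$-primary ideal $I$, choose $J$, $S\to T$ and $\delta$ by Lemma~\ref{lem:generic}. Choose $\Sigma$ by Lemma~\ref{lem:covering}. The ideals $\fn$ and $\fn^{[q]}$ are invariant under $\mathrm{GL}_n(k)$, and $r<n$. After translating $\Sigma$ by a general element of this group, we may assume that $\delta\notin(v_1,\dots,v_r)$ for every $\sigma\in\Sigma$.

For $\sigma\in\Sigma$ and $\lambda\in k^r$, put $u_i=v_i+\lambda_iw_i$ and $F_{\sigma,\lambda}=u_1\cdots u_r$. For $\lambda$ in an open neighborhood $U_\sigma$ of $0$, the $u_i$ are independent and $\delta\notin(u_1,\dots,u_r)$. For these $\lambda$, Lemma~\ref{lem:restriction} applies to the images of the $u_i$ in $T$.

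Fix $M>\Gamma_{n-r}\,n^n\ehk(I)$. Then $U_\sigma$ is the increasing union over $q_0$ of the sets
\[
U_{\sigma,q_0}=\big\{\lambda\in U_\sigma:\ W(I^{[q]}:F_{\sigma,\lambda}^{q-1})\leq Mq^{n-r}\text{ for all }q\geq q_0\big\}.
\]
Since $k$ is uncountable and $\Sigma$ is finite, there is $q_0\geq p$ such that every $U_{\sigma,q_0}$ is Zariski dense in $k^r$.

Let $q\geq q_0$. Because $\binom{q-1}{j}\equiv(-1)^j$ modulo $p$, we have
\[
F_{\sigma,\lambda}^{q-1}=\sum_{\alpha\in\{0,\dots,q-1\}^r}(-\lambda)^\alpha\prod_{i=1}^rv_i^{q-1-\alpha_i}w_i^{\alpha_i}.
\]
The $q^r$ monomials $\lambda^\alpha$ are linearly independent as functions on $U_{\sigma,q_0}$. So we can choose $q^r$ points of this set at which their evaluation matrix is invertible. The corresponding elements $F_{\sigma,\lambda}^{q-1}$ generate $\prod_i(v_i,w_i)^{q-1}$.

By Lemma~\ref{lem:covering}, $J^{(3r+1)q}$ is therefore contained in the ideal generated by $I^{[q]}$ and at most $10^nq^r$ such elements. Apply Corollary~\ref{cor:cover} to $I^{[q]}$ with $\fc=J^{(3r+1)q}$. Together with \eqref{eq:powers}, it gives
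\[
q\,W(I)^{1/n}\leq\big((3r+1)q+n\big)\,e(J)^{1/n}+\big(10^nq^r\cdot Mq^{n-r}\big)^{1/n}.
\]
Divide by $q$, let $q\to\infty$, and let $M$ decrease to $\Gamma_{n-r}\,n^n\ehk(I)$. The theorem follows because $e(J)=e(I)\leq n!\,\ehk(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
By Proposition~\ref{prop:link}, it remains to show that $\Gamma_n^{1/n}\leq B:=8n/\log n$ for $2\leq n<p$. We use induction on $n$. If $\log n\leq16$, then
\[
\Gamma_n^{1/n}\leq((n-1)!)^{1/n}\leq n/2\leq B.
\]

Suppose that $\log n>16$, and take $r=\lceil4n/\log n\rceil$. Then $n-r\geq3$. The function $y/\log y$ is increasing for $y\geq3$, so $\Gamma_{n-r}\leq B^{n-r}$ by induction. Also
\[
\log B=\log n-\log\big(\tfrac18\log n\big)\geq0.95\log n,
\]
and hence $B^{-r/n}\leq\exp(-3.8)<0.023$. Since $(n!)^{1/n}\leq n/2$ in this range, Theorem~\ref{thm:recursion} gives
\[
\Gamma_n^{1/n}\leq\frac{3r+1}{2}+10B^{1-r/n}\leq0.75B+2+0.23B\leq B.\qedhere
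\]
\end{proof}

\section{Comparison with the normalized volume}

We first prove Theorem~\ref{thmA} in a fixed characteristic.

\begin{thm}\label{thm:charp}
Let $(R,\Delta)$ be as in Section~\ref{ss:F}, with $p>n\geq2$. Then
\[
\frac{\Fvol(R,\Delta)}{\gamma_n\,n^n}\leq s(R,\Delta)\leq\frac{\Fvol(R,\Delta)}{2^{n-1}\,n!}.
\]
\end{thm}

\begin{proof}
All levels in this proof are admissible. If $t>c^{I_q^\Delta}(\fa)$, then
\[
\fa^{\lceil tQ\rceil}\subseteq(I_q^\Delta)^{[Q]}\subseteq I^\Delta_{qQ}\qquad\text{for }Q\gg0,
\]
so $\fpt(\fa)\leq t/q$. By Theorem~\ref{thmD} and \eqref{eq:lech},
\[
q^n\Fvol(R,\Delta)\leq W(I_q^\Delta)\leq\gamma_n\,n^n\big(\ell(R/I_q^\Delta)+O(q^{n-1})\big).
\]
Letting $q\to\infty$ gives the first inequality.

For the second, note that $(f,g)\mapsto(\Phi_q(fg)\bmod\fm)^q$ is a nondegenerate symmetric $k$-bilinear form on $R/I_q^\Delta$. Let $\fa$ be $\fm$-primary and put $j=\lceil q\fpt(\fa)/2\rceil$. Then $2j>(q-1)\fpt(\fa)$, so $\fa^{2j}\subseteq I_q^\Delta$. The image of $\fa^j$ is thus an isotropic subspace, and its dimension is at most half of $\ell(R/I_q^\Delta)$. Hence $\ell(R/I_q^\Delta)\leq2\,\ell(R/\fa^j)$. In the limit,
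\[
s(R,\Delta)\leq\frac{2}{n!}\Big(\frac{\fpt(\fa)}2\Big)^ne(\fa).
\]
Take the infimum over $\fa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The inequalities follow from Theorems~\ref{thm:charp} and~\ref{thm:TT}.

For sharpness, let $X$ be the cone over the Segre embedding of $(\PP^1)^{n-1}$. By the toric formula \cite{VK}, the $F$-signature of every reduction is the volume of
\[
\{(t,y_1,\dots,y_{n-1}):0\leq y_i\leq1,\ 0\leq t-y_i\leq1\},
\]
which is $2/n$. The degree valuation has log discrepancy $2$ and volume $(n-1)!$. So the right side of Theorem~\ref{thmA} is at most $2/n$, and equality holds.
\end{proof}

\section{Bounds independent of the dimension}\label{sec:free}

Let $x\in(X,\Delta)$ be a complex KLT singularity of dimension $n\geq2$. Write $(R,\fm)=\cO_{X,x}$, $\mu=e(\fm)$ and $c=\lct(X,\Delta;\fm)$. We shrink $X$ around $x$ as needed. By \eqref{eq:nvol},
\begin{equation}\label{eq:lct}
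n-\log(\mu/\Theta)\leq n(\Theta/\mu)^{1/n}\leq c.
\end{equation}

\subsection{The ramification divisor}
Let $J=(g_1,\dots,g_n)$ be a reduction of $\fm$, and let $\pi=(g_1,\dots,g_n):X\to\A^n$. This map is quasi-finite at $x$. The divisor
\[
D=\Delta+\Div(dg_1\wedge\dots\wedge dg_n)
\]
is effective and $\Q$-Cartier, and $K_X+\Delta-D=\pi^*K_{\A^n}$. So if a divisorial valuation $v$ centered at $x$ restricts to $w$ on $\C(\A^n)$, the ramification formula gives
\begin{equation}\label{eq:ram}
A_{\A^n}(w)=A_{X,\Delta}(v)+v(D).
\end{equation}

The next proof tests \eqref{eq:nvol} on the sum of a principal ideal and a power of $\fm$. Ideals of this form are used in \cite{TT} to bound the $\alpha_F$-invariant.

\begin{lem}\label{lem:room}
Let $2\leq m<n$, and suppose that $\log(\mu/\Theta)\leq m-1$. Put
\[
N=\lceil3(m-1)\exp(m-1)\rceil.
\]
Then the triple $(X,\Delta+\frac1ND,\fm^{n-m})$ is KLT at $x$.
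\end{lem}

\begin{proof}
By \eqref{eq:lct} we have $n-c\leq m-1$. The lemma is then clear if $x$ is not in the support of $D$, so assume that it is. Write $lD=\Div(f)$ with $l\geq1$ and $f\in\fm$.

Let $v_i$ be the Rees valuations of $\fm$. By Rees's formula \cite{Ree}, there are numbers $d_i>0$ such that $e(R/hR)=\sum_id_iv_i(h)$ for all nonzero $h\in\fm$. Taking $h$ general gives $\sum_id_iv_i(\fm)=\mu$. The normalized blow-up of $J$ is quasi-finite over the blow-up of the origin in $\A^n$. Hence $v_i$ restricts to $v_i(\fm)$ times the order of vanishing at the origin. By \eqref{eq:ram},
\[
0\leq v_i(D)=n\,v_i(\fm)-A_{X,\Delta}(v_i)\leq(n-c)\,v_i(\fm).
\]
Thus $c\leq n$ and $e(R/fR)\leq l(m-1)\mu$.

Put $\fa=(f)+\fm^{lN}$. If $h_2,\dots,h_n$ generate a reduction of $\fm$ modulo $f$, then $\fa$ contains $(f,h_2^{lN},\dots,h_n^{lN})$. So $e(\fa)\leq l(m-1)\mu\,(lN)^{n-1}$. By \eqref{eq:nvol},
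\[
\big(lN\lct(X,\Delta;\fa)\big)^n\geq\frac{n^n\,\Theta N}{(m-1)\mu}\geq3n^n>(n+1)^n.
\]
Hence the multiplier ideal $\cJ(X,\Delta;\fa^{(n+1)/(lN)})$ is trivial at $x$. The summation formula \cite{Tak,JM} states that
\[
\cJ(X,\Delta;(\fb+\fc)^t)=\sum_{t_1+t_2=t}\cJ(X,\Delta;\fb^{t_1}\fc^{t_2}).
\]
Since $R$ is local, one of the summands in our case is trivial at $x$. So there are $a,b\geq0$ with $a+b=n+1$ such that $(X,\Delta+\frac aND,\fm^b)$ is KLT at $x$. In particular $b<c\leq n$, and so $a>1$.

Form the convex combination of this triple, with weight $1/a$, and the log canonical triple $(X,\Delta,\fm^c)$. It is a KLT triple $(X,\Delta+\frac1ND,\fm^{b'})$, where
\[
b'=\frac ba+\Big(1-\frac1a\Big)c=c-1+\frac{n+1-c}{a}>c-1\geq n-m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $n\leq m$, then Theorem~\ref{thmA} gives
\[
s_-(x,X,\Delta)\geq\frac{\exp(1-m)}{(m-1)!}\geq\exp(-2m^2).
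\]
Assume that $n>m$, and let $N$ be as in Lemma~\ref{lem:room}. The ideals $J$ and $\fm$ have the same integral closure, so that lemma holds with $J$ in place of $\fm$.

\medskip
\noindent\textbf{Step 1: Hyperplane sections.}
Suppose that $(X,B,J^b)$ is KLT with $b\geq1$, and let $H$ be cut out by a general linear combination of the $g_i$. On a log resolution where $J$ becomes $\cO(-E)$, the pull-back of $H$ is $E+\widetilde H$. By Bertini's theorem, $\widetilde H$ is smooth and transversal to the strata. Thus $(X,B+H,J^{b-1})$ is purely log terminal, and $H$ is normal by \cite[Proposition 5.51]{KM}. As $H$ is normal and Cartier, $X$ is smooth at the codimension-one points of $H$. Adjunction to $\widetilde H$ then shows that $(H,B|_H,(J\cO_H)^{b-1})$ is KLT.

Apply this $n-m$ times, starting from Lemma~\ref{lem:room}. We obtain a linear subspace $\Pi\cong\A^m$ such that $Y=\pi^{-1}(\Pi)$ is normal and $(Y,\Delta_Y+\frac1ND_Y)$ is KLT at $x$. Here $\Delta_Y=\Delta|_Y$ and $D_Y=D|_Y$. By adjunction, $K_Y+\Delta_Y-D_Y$ is the pull-back of $K_\Pi$.

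\medskip
\noindent\textbf{Step 2: The volume of the section.}
Let $v$ be a divisorial valuation over $Y$ centered at $x$, and let $w$ be its restriction to $\C(\Pi)$. Step 1 gives $v(D_Y)\leq NA_{Y,\Delta_Y}(v)$. By \eqref{eq:ram} for $Y\to\Pi$,
\[
A_\Pi(w)\leq(N+1)A_{Y,\Delta_Y}(v).
\]
The valuation ideals of $w$ are the contractions of those of $v$, so $\vol(w)\leq\vol(v)$. Since $A_\Pi(w)^m\vol(w)\geq m^m$, we conclude that
\[
\Theta(x,Y,\Delta_Y)\geq(N+1)^{-m}.
\]

\medskip
\noindent\textbf{Step 3: Reduction modulo $p$.}
Spread out the chain of hyperplane sections. The $F$-signature of a pair is at least that of its restriction to a normal Cartier divisor not contained in the boundary \cite[Corollary 1.2]{Tay}. Hence $s_-(x,X,\Delta)\geq s_-(x,Y,\Delta_Y)$. By Theorem~\ref{thmA} in dimension $m$,
\[
s_-(x,X,\Delta)\geq\frac1{(N+1)^m(m-1)!}\geq\big(3m^2\exp(m-1)\big)^{-m}\geq\exp(-2m^2).
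\]
Here we used $N+1\leq3m\exp(m-1)$ and $3m^2\leq\exp(m+1)$.
\end{proof}

\subsection{Complete intersections}
We bound the multiplicity by the method of Huneke and Watanabe \cite{HW}.

\begin{proof}[Proof of Corollary~\ref{corC}]
Since $X$ is Gorenstein, $\Theta\leq\Theta(x,X,0)\leq1$. Put
\[
L=\log(2/\Theta)\geq\log2,\qquad\rho=\log(\mu/\Theta)\geq0,\qquad r=\lfloor\rho\rfloor.
\]
By \eqref{eq:lct}, $n-r-1<c$, so $\fm^{r+1}\subseteq\cJ(X,\Delta;\fm^n)$. By Skoda's theorem \cite[Section 9.6]{Laz}, this multiplier ideal is contained in $J$. Thus $A=R/J$ is an Artinian complete intersection of length $\mu$ with $\fm^{r+1}A=0$.

Choose a minimal presentation $A=\C[[y_1,\dots,y_d]]/(f_1,\dots,f_d)$, and write $f_i=\sum_ja_{ij}y_j$ with $a_{ij}\in(y)$. The determinant of $(a_{ij})$ generates the socle of $A$ and lies in $\fm^dA$. Therefore $d\leq r$.

The ideal $\fm^{\lfloor r/2\rfloor+1}A$ has square zero, so Gorenstein duality bounds its length by $\mu/2$. Using $\binom{i+j}{i}\leq(3/2)^i\,3^j$, we obtain
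\[
\mu\leq2\binom{d+\lfloor r/2\rfloor}{d}\leq2\Big(\frac{3\sqrt3}{2}\Big)^r\leq2\exp(0.955\rho).
\]
Hence $\rho\leq L+0.955\rho$, and so $\rho\leq23L$. Apply Theorem~\ref{thmB} with $m=\lceil23L\rceil+1$. Since $m\leq26L$, we have $2m^2\leq1400L^2$.
\end{proof}

\begin{thebibliography}{HMTW08}

\bibitem[AA26]{AA} R.~Ajit and D.~Apsley, \emph{Uniform positivity of the $F$-signature and pure descent of klt singularities}, arXiv:2611.26163.

\bibitem[BST12]{BST} M.~Blickle, K.~Schwede and K.~Tucker, \emph{$F$-signature of pairs and the asymptotic behavior of Frobenius splittings}, Adv. Math. \textbf{231} (2012).

\bibitem[BCPT25]{BCPT} A.~Brosowsky, I.~Coskun, S.~Pande and K.~Tucker, \emph{Limit $F$-signature functions of two-variable binomial hypersurfaces}, arXiv:2504.18656.

\bibitem[CRST18]{CRST} J.~Carvajal-Rojas, K.~Schwede and K.~Tucker, \emph{Fundamental groups of $F$-regular singularities via $F$-signature}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018).

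\bibitem[dFEM04]{dFEM} T.~de Fernex, L.~Ein and M.~Musta\c t\u a, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem[DKSS13]{DKSS} Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013).

\bibitem[EI95]{EI} J.~Emsalem and A.~Iarrobino, \emph{Inverse system of a symbolic power, I}, J. Algebra \textbf{174} (1995).

\bibitem[HMTW08]{HMTW} C.~Huneke, M.~Musta\c t\u a, S.~Takagi and K.-i.~Watanabe, \emph{$F$-thresholds, tight closure, integral closure, and multiplicity bounds}, Michigan Math. J. \textbf{57} (2008).

\bibitem[HS06]{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem[HW15]{HW} C.~Huneke and K.-i.~Watanabe, \emph{Upper bound of multiplicity of $F$-pure rings}, Proc. Amer. Math. Soc. \textbf{143} (2015).

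\bibitem[JM08]{JM} S.-Y.~Jow and E.~Miller, \emph{Multiplier ideals of sums via cellular resolutions}, Math. Res. Lett. \textbf{15} (2008).

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Li18]{Li} C.~Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. \textbf{289} (2018).

\bibitem[LLX20]{LLX} C.~Li, Y.~Liu and C.~Xu, \emph{A guided tour to normalized volume}, in Geometric analysis, Progr. Math. \textbf{333}, Birkh\"auser, 2020.

\bibitem[Liu18]{Liu} Y.~Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. \textbf{154} (2018).

\bibitem[LP26]{LP} Y.~Liu and S.~Pande, \emph{On positivity of the limit $F$-signature}, arXiv:2605.16636.

\bibitem[LX19]{LX} Y.~Liu and C.~Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. \textbf{168} (2019).

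\bibitem[LuP26]{LuP} H.~Luo and T.~Polstra, \emph{Uniform bounds of $F$-signature and effective ideal containments}, arXiv:2611.25974.

\bibitem[Pan23]{Pan} S.~Pande, \emph{A Frobenius version of Tian's alpha-invariant}, preprint, 2023.

\bibitem[Ree61]{Ree} D.~Rees, \emph{Degree functions in local rings}, Proc. Cambridge Philos. Soc. \textbf{57} (1961).

\bibitem[Sch09]{Sch} K.~Schwede, \emph{$F$-adjunction}, Algebra Number Theory \textbf{3} (2009).

\bibitem[Tak06]{Tak} S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006).

\bibitem[TY25]{TY} S.~Takagi and T.~Yamaguchi, \emph{On the uniform positivity of $F$-signature under reduction modulo $p$}, arXiv:2507.16566.

\bibitem[Tay19]{Tay} G.~Taylor, \emph{Inversion of adjunction for $F$-signature}, arXiv:1909.10436.

\bibitem[TT26]{TT} T.~N.~Trung and H.~L.~Truong, \emph{Normalized volumes and reduction modulo primes}, arXiv:2612.24832.

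\bibitem[Tuc12]{Tuc} K.~Tucker, \emph{$F$-signature exists}, Invent. Math. \textbf{190} (2012).

\bibitem[VK11]{VK} M.~Von Korff, \emph{$F$-signature of affine toric varieties}, preprint, 2011.

\bibitem[Zhu23]{Zhu} Z.~Zhuang, \emph{Stability of klt singularities}, preprint, 2023.

\end{thebibliography}

\end{document}
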